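# Homogenisation on homogeneous spaces by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Xue-Mei Li's homogenisation theorem for left-invariant diffusions on a Lie group with fast noise along a compact subgroup. Both correctors of the problem are constant tensors, found by solving two finite-dimensional linear equations. One Itô formula then gives tightness, the limit and the rates. No hypoellipticity, ergodic theory or rough paths are used. The weak error improves from $\varepsilon|\log\varepsilon|^{1/2}$ to the optimal order $\varepsilon$, and the Wasserstein rate from $\varepsilon^{r}$, $r<1/4$, to $\varepsilon^{1/3}$.

## 1. The theorem

Let $G$ be a connected Lie group, not necessarily compact, and let $H$ be a compact connected subgroup. Fix an $\mathrm{Ad}(H)$-invariant inner product on $\mathfrak g$. Put $\mathfrak m=\mathfrak h^\perp$, and let $\mathfrak m_0$ be the space of $H$-fixed vectors in $\mathfrak m$.

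The inner product defines a left-invariant Riemannian distance $\rho$ on $G$, whose closed balls are compact. Give $M=G/H$ the metric for which $\pi:G\to M$ is a Riemannian submersion.

Assume that $A_0,\dots,A_N$ generate the Lie algebra $\mathfrak h$, and that $Y\in\mathfrak m$ is orthogonal to $\mathfrak m_0$. For $0<\varepsilon\le1$ and a fixed initial point $g_0$, consider
$$
g_t^{-1}\circ dg_t=\frac1\varepsilon\sum_{k=1}^N A_k\,db^k_t+\frac1{\varepsilon^2}A_0\,dt+\frac1\varepsilon Y\,dt, \tag{1}
$$
where $b$ is a standard Brownian motion with filtration $(\mathcal F_t)$. This is the process $g^\varepsilon_{t/\varepsilon}$ of [L1]. We suppress the dependence on $\varepsilon$.

**Notation.** We write products in the tensor algebra of $\mathfrak g$ by juxtaposition. The tensor $X_1\cdots X_k$ acts on functions on $G$ as a composition of left-invariant vector fields. The group $H$ acts orthogonally on tensors by
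$$h\cdot(X_1\cdots X_k)=(\mathrm{Ad}_hX_1)\cdots(\mathrm{Ad}_hX_k),\qquad h\cdot1=1.$$
We write $A\cdot a$ for the derived action of $A\in\mathfrak h$, which is a skew-symmetric derivation. With $dh$ the Haar probability measure, set
$$
\bar a=\int_H h\cdot a\,dh,\qquad Ca=\frac12\sum_{k=1}^N A_k\cdot(A_k\cdot a)+A_0\cdot a .
$$
Let $|f|_k$ be the supremum of $|X_1\cdots X_kf|$ over $G$ and over unit vectors $X_i\in\mathfrak g$. Let $C_b^4$ be the space of $C^4$ functions with $|f|_0,\dots,|f|_4$ finite. Fix $T>0$. Constants $K$ depend only on $T$ and the data above, never on $\varepsilon$ or $g_0$.

**Theorem.** *There is a unique $Z\in\mathfrak m$ with $CZ=-Y$ and $\bar Z=0$. The operator*
$$L=\overline{YZ}=\int_H(\mathrm{Ad}_hY)(\mathrm{Ad}_hZ)\,dh$$
*generates a left-invariant diffusion $w$ with $w_0=e$. Write $P_tf(x)=\mathbb Ef(xw_t)$.*

**(a) Reduction.** *We have $g_t=u_th_t$, where the $H$-valued process $h$ solves (1) with $Y$ deleted and $h_0=e$, and*
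$$u_t^{-1}\dot u_t=\varepsilon^{-1}\,h_t\cdot Y,\qquad u_0=g_0. \tag{2}$$
*The process $u$ is the horizontal lift of $\pi(g)$ for the connection defined by $\mathfrak m$.*

**(b) Convergence.** *As $\varepsilon\to0$, $u\to g_0w$ and $\pi(g)\to\pi(g_0w)$ in law, and in every Wasserstein distance $W_p$, $1\le p<\infty$, on continuous paths over $[0,T]$ with the uniform metric.*

**(c) Rates.** *For $t\le T$ and $f\in C_b^4$,*
$$
|\mathbb Ef(u_t)-P_tf(g_0)|\le K\varepsilon\sum_{k=1}^4|f|_k,\qquad W_1\big(\mathrm{Law}(u_t),\mathrm{Law}(g_0w_t)\big)\le K\varepsilon^{1/3}.
$$
*The same bounds hold for the projections to $M$, with $f=F\circ\pi$ in the first.*

**(d) The limit on $G$.** *Suppose that $A_0=0$ and that $Y\ne0$ lies in an irreducible $H$-invariant subspace $V\subset\mathfrak m$, with orthonormal basis $(E_i)$. Then*
$$L=c\sum_iE_i^2,\qquad c=\frac{\langle Y,Z\rangle}{\dim V}>0.$$
*If $A_1,\dots,A_N$ is an orthonormal basis of $\mathfrak h$, then $C$ is a scalar $-\lambda$ on $V$, and $c=|Y|^2/(\lambda\dim V)$.*

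**(e) The limit on $M$.** *The process $\pi(g_0w)$ is always Markov. Its generator $\hat L$ is given by $(\hat LF)\circ\pi=L(F\circ\pi)$. In case (d), $\hat L=c\operatorname{tr}_V\nabla d$ for the Levi-Civita connection $\nabla$, provided that*
$$\sum_i\langle[U,E_i],E_i\rangle=0\quad\text{for all }U\in\mathfrak m. \tag{3}$$
*Condition (3) holds if $M$ is naturally reductive or if $\mathfrak m_0=0$. In particular, if $V=\mathfrak m$, the limit is the scaled Brownian motion with generator $c\Delta_M$.*

### Previous work

The theorem is due to Li [L1]: see the three-part main result in her introduction, and Theorems 6.5, 6.10, 7.3, 9.1 and Proposition 10.3 (arXiv numbering). Her rates are $\varepsilon|\log\varepsilon|^{1/2}$ and $\varepsilon^r$ for $r<1/4$. They assume that $A_1,\dots,A_N$ generate $\mathfrak h$ without $A_0$.

Her proof solves Poisson equations on $H$ using Hörmander's estimates and Fredholm theory. It then follows the limit theorems of [L2], which use a quantitative law of large numbers, exponential mixing and time discretisation. The limit is identified through a real Peter–Weyl theorem. I know of no other proof of the full statement.

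For the related kinetic Brownian motions on Riemannian manifolds, convergence in law was proved by Li [L3]. Angst, Bailleul and Tardif [ABT] and Perruchaud [P] gave rough-path proofs and extensions.

### What is new

The method of correctors, or perturbed test functions, is classical [K, PSV]. So is its use with the backward equation to obtain rates; see [RX] for a general Euclidean treatment. Explicit first correctors appear in [L3, ABT], and the map $C$ on $\mathfrak g$ is used in [L1, Lemma 7.2] to evaluate the limit.

The new step is to carry out the *whole* corrector argument in the tensor algebra. There the generator is the map $a\mapsto\varepsilon^{-2}Ca+\varepsilon^{-1}Ya$, and the elementary Lemma 1 replaces all analysis of the fast process. One mollification lemma serves for both tightness and the $W_1$ bound, and a trace computation replaces Peter–Weyl. The better rates, the weaker bracket condition for them, and the general Markov property in (e) are by-products.

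### Textbook facts used

We use Itô calculus, including the Burkholder–Davis–Gundy (BDG) inequality. Left-invariant SDEs do not explode, since the successive times needed to travel distance $1$ are positive and i.i.d. We also use the following facts.

* **Kolmogorov's criterion** [Ka, Theorem 3.23 and Corollary 16.9]. Continuous $G$-valued processes that start at $g_0$ and satisfy $\mathbb E\rho(u_s,u_t)^4\le K|t-s|^2$ have weakly relatively compact laws.
* **Wasserstein distances** [V, Remark 6.5 and Theorem 6.9]. On a Polish space, weak convergence and a uniform bound on a moment of order greater than $p$ imply convergence in $W_p$. For laws with finite first moments, $W_1(\mu,\nu)=\sup\int f\,d(\mu-\nu)$ over bounded 1-Lipschitz functions $f$.

## 2. Two linear equations and one Itô formula

**Lemma 1.** *Let $E$ be a finite-dimensional $H$-invariant space of tensors. Then $\overline{Ca}=0$ for all $a\in E$, and $C$ is a bijection of $E_0=\{a\in E:\bar a=0\}$.*

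*Proof.* Differentiating $\overline{h\cdot a}=\bar a$ gives $\overline{A\cdot a}=0$ for $A\in\mathfrak h$. Hence $CE\subset E_0$.

Suppose $Ca=0$. By skew-symmetry,
$$0=\langle Ca,a\rangle=-\frac12\sum_{k=1}^N|A_k\cdot a|^2 .$$
So $A_k\cdot a=0$ for $k\ge1$, and then $A_0\cdot a=Ca=0$. These elements generate $\mathfrak h$ and $H$ is connected, so $H$ fixes $a$. Thus $a=\bar a$. Therefore $C$ is injective on $E_0$, hence bijective. ∎

Averaging is the orthogonal projection onto the fixed vectors, so $\bar Y=0$. Apply Lemma 1 to $\mathfrak m$, and then to $\mathfrak m\otimes\mathfrak m$. We obtain unique mean-zero tensors $Z$ and $Q$ with
$$
CZ=-Y,\qquad CQ=L-YZ,\qquad\text{where }L=\overline{YZ}. \tag{4}
$$
Put $B_k=A_k\cdot Z=[A_k,Z]$.

**Proof of (a).** Define $u$ by (2). It has constant speed $|Y|/\varepsilon$, so it exists for all time. The product rule gives
$$(uh)^{-1}\circ d(uh)=\mathrm{Ad}_{h^{-1}}(u^{-1}\dot u)\,dt+h^{-1}\circ dh=\varepsilon^{-1}Y\,dt+h^{-1}\circ dh .$$
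Thus $uh$ solves (1), and $uh=g$ by uniqueness. Finally, $\pi(u)=\pi(g)$ and $u^{-1}\dot u\in\mathfrak m$, so $u$ is the horizontal lift. ∎

**The Itô formula.** For any tensor $a$, the equation for $h$ gives
$$d(h_t\cdot a)=\varepsilon^{-2}\,h_t\cdot Ca\,dt+\varepsilon^{-1}\sum_k h_t\cdot(A_k\cdot a)\,db^k_t .$$
Differentiating a function along $u$ applies the vector field $\varepsilon^{-1}h_t\cdot Y$ to it. So, for $f$ of class $C^{\deg a+1}$, the product rule yields
$$
\begin{aligned}
d\big[(h_t\cdot a)f(u_t)\big]={}&\big(h_t\cdot(\varepsilon^{-2}Ca+\varepsilon^{-1}Ya)\big)f(u_t)\,dt\\
&+\varepsilon^{-1}\sum_k\big(h_t\cdot(A_k\cdot a)\big)f(u_t)\,db^k_t .
\end{aligned}\tag{5}
$$
We shall use two choices of $a$. By (4),
$$
\varepsilon^{-2}Ca+\varepsilon^{-1}Ya=
\begin{cases}
YZ&\text{if }a=1+\varepsilon Z,\\
L+\varepsilon YQ&\text{if }a=1+\varepsilon Z+\varepsilon^2Q.
\end{cases}\tag{6}
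$$
The first choice will give tightness. The second will give the limit and the rates.

## 3. The limit semigroup and mollification

**Lemma 2.** *The operator $L$ generates a left-invariant diffusion $w$, and $hwh^{-1}$ has the same law as $w$ for every $h\in H$. For $f\in C_b^4$ and $t\le T$,*
$$|P_tf|_k\le K|f|_k\quad(0\le k\le4),\qquad P_tf=f+\int_0^tLP_rf\,dr .$$
*The spatial derivatives of $P_tf(x)$ up to order four are continuous in $(t,x)$.*

*Proof.* The Leibniz rule gives $C(ZZ)=-YZ-ZY+\sum_kB_kB_k$. The left side has mean zero by Lemma 1. Hence, as a differential operator,
$$L=\tfrac12\Sigma+X_0,\qquad\Sigma=\sum_k\overline{B_kB_k},\qquad X_0=\tfrac12\overline{[Y,Z]}.$$
The tensor $\Sigma$ is symmetric and nonnegative. Let $\xi$ be a Brownian motion in $\mathfrak g$ with covariance $\Sigma$ and drift $X_0$. The solution of $w^{-1}\circ dw=d\xi$, $w_0=e$, has generator $L$. The process $hwh^{-1}$ is driven by $\mathrm{Ad}_h\xi$, which has the law of $\xi$ because $\Sigma$ and $X_0$ are $H$-invariant.

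Put $J_t=\mathrm{Ad}(w_t^{-1})$. It solves the constant-coefficient linear SDE $dJ=-\mathrm{ad}(\circ\,d\xi)J$, so $\sup_{t\le T}\|J_t\|$ has all moments. Since $xe^{sX}w_t=xw_te^{sJ_tX}$, differentiation under the expectation gives
$$X_1\cdots X_kP_tf(x)=\mathbb E\big[\big((J_tX_1)\cdots(J_tX_k)f\big)(xw_t)\big].$$
This proves the bounds and the continuity.

Finally, Itô's formula for the function $P_tf$ and the semigroup property show that $t\mapsto P_tf(x)$ has right derivative $LP_tf(x)$. This derivative is continuous, and the integral identity follows. ∎

**Lemma 3.** *Let $f:G\to\mathbb R$ be 1-Lipschitz and let $0<\delta\le1$. There is a smooth function $f_\delta$ with $|f_\delta-f|\le\delta$ and $|f_\delta|_k\le K\delta^{1-k}$ for $1\le k\le4$.*

*Proof.* Let $n=\dim G$ and let $dy$ be left Haar measure. Fix a smooth bump function $\psi\ge0$ supported in a small ball about $0\in\mathfrak g$. Define $\phi_\delta(e^X)=c_\delta\psi(X/\delta)$ in the exponential chart and extend it by zero. Choose $c_\delta$ so that $\int\phi_\delta(y^{-1})\,dy=1$. Then $\phi_\delta$ is supported within distance $\delta$ of $e$, and $|\phi_\delta|_k\le K\delta^{-n-k}$. Set
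$$f_\delta(x)=\int f(y)\,\phi_\delta(y^{-1}x)\,dy .$$
For every $x$, the kernel has integral $1$ and vanishes unless $\rho(x,y)\le\delta$. Hence $|f_\delta-f|\le\delta$, and for $k\ge1$,
$$X_1\cdots X_kf_\delta(x)=\int\big(f(y)-f(x)\big)\,(X_1\cdots X_k\phi_\delta)(y^{-1}x)\,dy .$$
For unit vectors $X_i$, the integrand is bounded by $K\delta^{1-n-k}$ and is supported on a set of volume at most $K\delta^n$. ∎

## 4. Convergence and rates: proof of (b) and (c)

**Step 1: moments.** We claim that, for $p\ge2$ and $0\le s<t\le T$,
$$
\Big\|\sup_{s\le r\le t}\rho(u_s,u_r)\Big\|_{L^p}\le K_p\sqrt{t-s}. \tag{7}
$$
By subdividing the interval, we may assume that $\delta:=\sqrt{t-s}\le1$. If $\delta\le\varepsilon$, the speed of $u$ gives the bound $|Y|\delta^2/\varepsilon\le|Y|\delta$.

Suppose $\delta>\varepsilon$. Let $f$ be the smoothing of $\rho(e,\cdot)$ at scale $\delta$ given by Lemma 3. The process $v_r=u_s^{-1}u_r$, $r\ge s$, solves the same differential equation as $u$, so (5) applies to it. With $a=1+\varepsilon Z$ we get
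$$
\begin{aligned}
f(v_r)={}&f(e)-\varepsilon\Big[(h_q\cdot Z)f(v_q)\Big]_{q=s}^{q=r}+\int_s^r\big(h_q\cdot(YZ)\big)f(v_q)\,dq\\
&+\sum_k\int_s^r(h_q\cdot B_k)f(v_q)\,db^k_q .
\end{aligned}
$$
Here $|f|_1\le K$ and $|f|_2\le K/\delta$. The first three terms are therefore bounded by $\delta$, $K\varepsilon$ and $K(t-s)/\delta$, each of which is at most $K\delta$. By BDG, the supremum of the last term has $L^p$ norm at most $K_p\delta$. Since $\rho(u_s,u_r)\le f(v_r)+\delta$, this proves (7).

**Step 2: the weak error.** Let $f\in C_b^4$ and $0\le s\le t\le T$. For $r\in[s,t]$, put
$$F_r=P_{t-r}f,\qquad a=1+\varepsilon Z+\varepsilon^2Q,\qquad\Phi_r=(h_r\cdot a)F_r(u_r).$$
By Lemma 2,
$$|\Phi_r-F_r(u_r)|\le K(\varepsilon|f|_1+\varepsilon^2|f|_2).$$
The same lemma gives $\partial_rF_r=-LF_r$, and allows this identity to be differentiated twice in space.

Since $h\cdot L=L$, the time dependence of $F_r$ adds $-(h_r\cdot(aL))F_r(u_r)$ to the drift in (5). By (6), the total drift of $\Phi$ is
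$$\big(h_r\cdot(L+\varepsilon YQ-aL)\big)F_r(u_r)=\big(h_r\cdot(\varepsilon YQ-\varepsilon ZL-\varepsilon^2QL)\big)F_r(u_r).$$
Its absolute value is at most $K(\varepsilon|f|_3+\varepsilon^2|f|_4)$. The stochastic integral in (5) has a bounded integrand, so it is a martingale. Taking the conditional expectation of $\Phi_t-\Phi_s$ gives
$$
\big|\mathbb E[f(u_t)\mid\mathcal F_s]-P_{t-s}f(u_s)\big|\le K\big(\varepsilon|f|_1+\varepsilon^2|f|_2+\varepsilon|f|_3+\varepsilon^2|f|_4\big). \tag{8}
$$
The case $s=0$ is the first bound in (c).

**Step 3: convergence of paths.** By (7) and Kolmogorov's criterion, the laws of $u$ are relatively compact. Let $u^*$ be a limit in law along a sequence $\varepsilon\to0$. Let $f\in C_c^\infty(G)$, and let $\Psi$ be a bounded continuous function of the path on $[0,s]$. Then (8) gives
$$\mathbb E\big[\Psi(u^*)\big(f(u_t^*)-P_{t-s}f(u_s^*)\big)\big]=0 .$$
So $u^*$ is Markov with semigroup $(P_t)$ and starts at $g_0$. It therefore has the law of $g_0w$, and $u\to g_0w$ in law. By (7), each moment of $\sup_{t\le T}\rho(g_0,u_t)$ is bounded uniformly in $\varepsilon$. Hence the convergence holds in every $W_p$.

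**Step 4: the $W_1$ rate.** Let $f$ be bounded and 1-Lipschitz. Applying (8) to $f_\delta$ gives
$$|\mathbb Ef(u_t)-P_tf(g_0)|\le2\delta+K\big(\varepsilon+\varepsilon^2\delta^{-1}+\varepsilon\delta^{-2}+\varepsilon^2\delta^{-3}\big).$$
Take $\delta=\varepsilon^{1/3}$ and use the dual formula for $W_1$.

The assertions on $M$ follow because $\pi(g)=\pi(u)$ and $\pi$ is 1-Lipschitz. ∎

## 5. Identification of the limit

**Proof of (d).** Lemma 1, applied to $V$, shows that $Z\in V$. View the tensor $L\in V\otimes V$ as the matrix $\int_H(h\cdot Y)(h\cdot Z)^{\mathsf T}dh$. It commutes with $H$. For any matrix $R$ on $V$ that commutes with $H$,
$$\operatorname{tr}(RL)=\langle RY,Z\rangle=-\langle RCZ,Z\rangle. \tag{9}$$

Take $R=L^{\mathsf T}-L$. This matrix is skew and commutes with $H$, hence with $C$. Since $A_0=0$, $C$ is symmetric, so $RC$ is skew. Thus (9) gives
$$0=\operatorname{tr}(RL)=\tfrac12\operatorname{tr}(RR^{\mathsf T}),$$
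and $L$ is symmetric. Its eigenspaces are $H$-invariant, so irreducibility gives $L=cI$. As a tensor, this says $L=c\sum_iE_i^2$.

Taking $R=I$ in (9) gives $c\dim V=\langle Y,Z\rangle=\frac12\sum_k|B_k|^2$. This is positive, since otherwise $Y=-CZ=0$.

If $(A_k)$ is an orthonormal basis of $\mathfrak h$, the tensor $\sum_kA_kA_k$ is $H$-invariant. Then $C$ is symmetric and commutes with $H$, so it too is a scalar $-\lambda$ on $V$. Hence $Z=Y/\lambda$. ∎

**Proof of (e).** For bounded measurable $F$ on $M$ and $h\in H$, Lemma 2 gives
$$P_t(F\circ\pi)(xh)=\mathbb EF\big(\pi(xhw_th^{-1})\big)=P_t(F\circ\pi)(x).$$
Thus $P_t(F\circ\pi)(x)$ depends only on $\pi(x)$. Hence $\pi(g_0w)$ is Markov, with the stated generator.

By $G$-invariance, it suffices to compute $\hat L$ at $o=\pi(e)$. Identify $T_oM$ with $\mathfrak m$. For $X\in\mathfrak m$, the curve $e^{tX}o$ is an integral curve of a Killing field $\tilde X$, so
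$$X^2(F\circ\pi)(e)=\nabla dF(X,X)+dF(\nabla_{\tilde X}\tilde X).$$
For $U\in\mathfrak m$, the Killing identity gives, at $o$,
$$\langle\nabla_{\tilde X}\tilde X,U\rangle=-\langle\nabla_U\tilde X,\tilde X\rangle=-\frac12\frac d{ds}\Big|_{s=0}\big|(\mathrm{Ad}_{e^{-sU}}X)_{\mathfrak m}\big|^2=\langle[U,X],X\rangle .$$
In case (d) we therefore have
$$\hat LF(o)=c\big(\operatorname{tr}_V\nabla dF+dF(\kappa)\big),$$
where $\kappa\in\mathfrak m$ is defined by $\langle\kappa,U\rangle=\sum_i\langle[U,E_i],E_i\rangle$. Condition (3) says that $\kappa=0$.

If $M$ is naturally reductive, each term of this sum vanishes by definition. In general, $\kappa$ does not depend on the orthonormal basis of $V$. Replacing $(E_i)$ by $(h\cdot E_i)$ shows that $\kappa\in\mathfrak m_0$, so $\mathfrak m_0=0$ also implies (3). Finally, if $V=\mathfrak m$, then $\mathfrak m_0$ is an invariant subspace of $V$ that does not contain $Y$, so it is zero. ∎

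This completes the proof of the theorem.

## 6. Comparison with Li's formulation, and sharpness

**The generator.** Let $\mathcal L_0=\frac12\sum A_k^2+A_0$, acting on functions on $H$. Let $(Y_j)$ be an orthonormal basis of $\mathfrak m$, and put $\alpha_j(h)=\langle h\cdot Y,Y_j\rangle$. Then
$$\mathcal L_0\langle h\cdot Z,Y_j\rangle=\langle h\cdot CZ,Y_j\rangle=-\alpha_j(h).$$
Hence $L=-\sum_{i,j}\big(\int_H\alpha_i\,\mathcal L_0^{-1}\alpha_j\,dh\big)Y_iY_j$, which is the generator in [L1, Theorem 6.10].

In case (d), choose the basis so that $CE_i=-\lambda_iE_i$. Then $c=(\dim V)^{-1}\sum_i\langle Y,E_i\rangle^2/\lambda_i$, which is the constant in [L1, Theorem 9.1].

**The canonical connection.** On $M$, Li uses the connection $\nabla^c$ induced by $\mathfrak m$. By its definition,
$$X_1\cdots X_k(F\circ\pi)(x)=(\nabla^c)^kF(xX_1,\dots,xX_k)\qquad(X_i\in\mathfrak m).$$
So $\hat LF(\pi(x))=\int_H\nabla^cdF(xhY,xhZ)\,dh$. For $Z=Y/\lambda$, this is the formula in [L1, Theorem 7.3].

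In a general product $X_1\cdots X_k$, factors from $\mathfrak h$ can be commuted to the right, where they annihilate $F\circ\pi$. Therefore $|F\circ\pi|_k\le K\sum_{j=1}^k\|(\nabla^c)^jF\|_\infty$ for $1\le k\le 4$, and (c) covers Li's test functions on $M$.

The formula for the drift $\kappa$ is classical. See [L1, Section 10], and [CL] for its vanishing when $G$ is unimodular and the sum runs over a basis of $\mathfrak m$.

**Sharpness.** Take $G=SO(2)\ltimes\mathbb R^2$, $H=SO(2)$ and $g_0=e$. Let $N=1$, let $A_1$ be the standard rotation generator, and let $A_0=0$ and $|Y|=1$. Then $u$ and $w$ take values in $\mathbb R^2$, where $C=-\frac12$. Thus
$$\mathbb Eu_t=2\varepsilon\big(1-e^{-t/(2\varepsilon^2)}\big)Y,\qquad\mathbb Ew_t=0 .$$
For $R\ge1$, the functions $R\sin(\langle\pi(\cdot),Y\rangle/R)$ have uniformly bounded seminorms $|\cdot|_1,\dots,|\cdot|_4$. Letting $R\to\infty$ shows that the order $\varepsilon$ in the first bound of (c) cannot be improved. I do not claim that the exponent $1/3$ is optimal.

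## References

[ABT] J. Angst, I. Bailleul and C. Tardif, *Kinetic Brownian motion on Riemannian manifolds*, Electron. J. Probab. 20 (2015); arXiv:1501.03679.

[CL] S. Cox and E. Luesink, *Stochastic processes on reductive homogeneous and symmetric spaces*, arXiv:2610.42025 (2026).

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[K] T. G. Kurtz, *A limit theorem for perturbed operator semigroups with applications to random evolutions*, J. Funct. Anal. 12 (1973), 55–67.

[L1] X.-M. Li, *Homogenisation on homogeneous spaces*, with an appendix by D. Rumynin, J. Math. Soc. Japan 70 (2018), 519–572; arXiv:1505.06772.

[L2] X.-M. Li, *Limits of random differential equations on manifolds*, Probab. Theory Related Fields 166 (2016); arXiv:1501.04793.

[L3] X.-M. Li, *Random perturbation to the geodesic equation*, Ann. Probab. 44 (2016), 544–566.

[PSV] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, in Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

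[P] P. Perruchaud, *Homogenisation for anisotropic kinetic random motions*, Electron. J. Probab. 25 (2020), no. 39.

[RX] M. Röckner and L. Xie, *Diffusion approximation for fully coupled stochastic differential equations*, Ann. Probab. 49 (2021); arXiv:2008.04817.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
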